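# A Short Proof of the Collaborative Sensing Inner Bound for the Multi-Access Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmadipour and Wigger gave an inner bound on the capacity-distortion region of a multi-access channel (MAC) whose two transmitters sense the channel state and exchange descriptions of their echoes. This paper gives a short proof of that bound. Each transmitter draws its description exactly from the desired test channel, using a table of exponential weights, and appends the whole sequence to its next common message. The weights confine the description to a short list at each of the other terminals. What remains is Willems' scheme for the MAC with generalized feedback, with its six rate conditions. No compression indices, binning, covering lemma, Markov lemma or Fourier-Motzkin elimination are needed. The proof includes the boundary cases and the stated alphabet sizes.

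## I. Introduction

In integrated sensing and communication (ISAC), one waveform carries data and also probes the environment, which the transmitter (Tx) then estimates from the echo. When two Txs share the medium, the echo heard by one may reveal the state sought by the other. The Txs then gain from telling each other what they have heard, although this takes rate away from their data.

Kobayashi, Caire and Kramer [1] modeled the echo as generalized feedback and found the optimal rate-distortion tradeoff for a single Tx. For the MAC, Kobayashi et al. [2] added state estimators to Willems' scheme [3], in which each Tx decodes part of the other's message. Ahmadipour and Wigger [4], continuing their work with Kobayashi [5], let the Txs also exchange lossy descriptions of their observations. Their inner bound [4, Theorem 3] is the subject of this paper. Their results on two-way channels are not treated here.

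Two routes to this bound are available. The original one superimposes compression codebooks on Willems' code and decodes the compression indices jointly with the messages. It yields fifteen conditions, from which four auxiliary rates are then eliminated. The second route is due to Liu et al. [6]. They resend the compressed information cooperatively, add private descriptions and termination blocks, and then show that their region contains that of [4]. A related scheme, with estimation at the receiver (Rx), appears in [7]. All these schemes contain a lossy compression stage. Its rates must be balanced against those of the channel code, and its output must be shown to be typical with signals that the compressor does not see.

We replace this stage by a sampling rule whose analysis is one integral. The rule is the exponential functional representation of Li and El Gamal [8], also known as the Gumbel-max trick. Li and Anantharam [9] and Liu and Li [10] used it in place of covering and binning in one-shot problems. We also borrow Tuncel's idea [11] of indexing codewords by source sequences and decoding within a side-information list, and the cooperative resending of [6]. The contribution is the way these are combined. One table of weights per Tx and block, which depends on no message or codeword, serves both the other Tx and the backward decoder.

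*Summary of Contributions and Outline:*

- Section II recalls the model.
- Section III presents the scheme and states the bound.
- Appendix A analyzes the scheme. Appendix B obtains the bound from an explicit rate split, including the cases in which constraints hold with equality. These two appendices are the whole achievability proof.
- Appendix C establishes the alphabet sizes, which [4] states without proof.

*Notations:* For $k\in\{1,2\}$ let $\bar k=3-k$. Bold letters are sequences of length $N$, and $[r]=\{1,\dots,\lfloor r\rfloor\}$. Logarithms have base 2. We write $a\prec a'$ for "$a<a'$ or $a=0$".

A tuple of sequences is *typical* for a pmf $P$ if each letter $a$ has empirical frequency within $\epsilon P(a)$ of $P(a)$. We use the following facts [12, Ch. 2]. Subtuples of typical tuples are typical, and i.i.d. tuples are typical with probability tending to 1. On a typical tuple, the average of a nonnegative function is at most $1+\epsilon$ times its mean. Finally, there is a $\delta>0$, vanishing with $\epsilon$, such that for all groups $G,J,O$ of the variables:

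- **(T1)** If $(\mathbf g,\mathbf j)$ is typical, then $P^N_{G|J}(\mathbf g|\mathbf j)\le 2^{-N(H(G|J)-\delta)}$.
- **(T2)** At most $2^{N(H(G|J)+\delta)}$ sequences $\mathbf g$ are typical with a given $\mathbf j$.
- **(T3)** For any $(\mathbf j,\mathbf o)$, a sequence drawn from $P^N_{G|J}(\cdot|\mathbf j)$ is typical with $(\mathbf j,\mathbf o)$ with probability at most $2^{-N(I(G;O|J)-\delta)}$.

The only other result we use is Shannon's point-to-point channel coding theorem.

## II. The MAC with Sensing at the Transmitters: System Model

The state pairs $(S_{1,i},S_{2,i})$ are i.i.d. with pmf $P_{S_1S_2}$. A memoryless channel $P_{YZ_1Z_2|X_1X_2S_1S_2}$ delivers $Y$ to the Rx and the echo $Z_k$ to Tx $k$. The state, input and output alphabets are finite.

In a code of length $n$, Tx $k$ has a message $W_k$ uniform on $[2^{nR_k}]$, independent of the other message and of the states. It sends $X_{k,i}=\Omega_{k,i}(W_k,Z_k^{i-1})$ and finally forms an estimate $\hat S_k^n$ from $(X_k^n,Z_k^n)$. The Rx guesses $(W_1,W_2)$ from $Y^n$. The distortion functions $d_k$ take values in $[0,d_{\max}]$.

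**Definition 1.** A tuple $(R_1,R_2,D_1,D_2)$ is *achievable* if some sequence of codes has vanishing error probability and
$$\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\mathbb E\,d_k(S_{k,i},\hat S_{k,i})\le D_k,\qquad k=1,2 .$$
The closure of the set of achievable tuples is the *capacity-distortion region* $\mathcal{CD}$.

**Remark 1 (Estimators May Use the Message).** For a fixed code, $w_k$ enters the joint pmf of all variables only through the factor $P(w_k)\prod_i\mathbb 1\{x_{k,i}=\Omega_{k,i}(w_k,z_k^{i-1})\}$. Hence $W_k$ and $S_k^n$ are independent given $(X_k^n,Z_k^n)$. An estimator that uses $W_k$ therefore loses nothing if $W_k$ is replaced by the best value for the observed $(X_k^n,Z_k^n)$.

## III. A Collaborative ISAC Scheme without Compression Indices

### A. Willems' Scheme

In each block of Willems' scheme [3], Tx $k$ superimposes three codewords. The first carries both common messages of the previous block. The second carries a fresh common message, which the other Tx decodes from its echo. The third carries a private message. The Rx decodes backwards.

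We keep this structure and enlarge the common message to a *label*, which also contains the description of the previous block. There are too many labels to search through, but each decoder will test only those on a short list.

### B. The Proposed Scheme

Fix finite auxiliary alphabets and a pmf
$$
P=P_{U_0}P_{U_1|U_0}P_{U_2|U_0}P_{X_1|U_0U_1}P_{X_2|U_0U_2}P_{S_1S_2}P_{YZ_1Z_2|X_1X_2S_1S_2}P_{V_1|U_0U_2X_1Z_1}P_{V_2|U_0U_1X_2Z_2}.\tag{1}
$$
Fix also estimators $\psi_k(x_k,z_k,u_{\bar k},v_{\bar k})$. Abbreviate
$$U=(U_0,U_1,U_2),\quad X=(X_1,X_2),\quad V=(V_1,V_2),\quad T_k=(U,X_k,Z_k).$$
Given $T_k$, the *description* $V_k$ is independent of all other variables. With $h_k=H(V_k|T_k)$, define
$$
\begin{aligned}
C_k&=I(U_k;X_{\bar k}Z_{\bar k}|U_0U_{\bar k}), & L_k&=H(V_k|T_{\bar k})-h_k=I(V_k;T_k|T_{\bar k}),\\
C_0&=I(UX;YV), & L_0&=H(V|Y)-h_1-h_2=I(V;T_1T_2|Y).
\end{aligned}
$$
The $L$'s will be the exponents of the list sizes. Since $C_0=I(X;Y)+H(V|Y)-H(V|UXY)$,
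$$
C_0-L_0=I(X;Y)-H(V|UXY)+h_1+h_2\le I(X;Y).\tag{2}
$$

Split $R_k=R_{k,c}+R_{k,p}$. Transmission takes $B+1$ blocks of length $N$, followed by a closing block. In block $b\le B$, Tx $k$ has fresh messages $W_{k,c,b}\in[2^{NR_{k,c}}]$ and $W_{k,p,b}\in[2^{NR_{k,p}}]$. For $b=0$ and $b=B+1$ these equal 1. The labels are
$$
M_{k,b}=(W_{k,c,b},\mathbf V_{k,b-1})\in\mathcal M_k:=[2^{NR_{k,c}}]\times\mathcal V_k^N,\qquad M_b=(M_{1,b},M_{2,b}),
$$
where $\mathbf V_{k,-1}$ and $\mathbf V_{k,0}$ are fixed sequences.

*1) Code construction:* For each $b\in[B+1]$ and $k=1,2$, make the following independent draws.

- For each $m\in\mathcal M_1\times\mathcal M_2$, draw $\mathbf u_{0,b}(m)$ from $P_{U_0}^N$.
- On top of it, draw $\mathbf u_{k,b}(m'|m)$ from $P^N_{U_k|U_0}$ for each $m'\in\mathcal M_k$.
- On top of both, draw $\mathbf x_{k,b}(w|m',m)$ from $P^N_{X_k|U_0U_k}$ for each $w\in[2^{NR_{k,p}}]$.
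- For each $\mathbf v\in\mathcal V_k^N$, draw an exponential *weight* $E_{k,b}(\mathbf v)$ of mean 1.

Call $\mathbf v\in\mathcal V_k^N$ *light* in block $b$ if $E_{k,b}(\mathbf v)\le2^{-N(h_k-2\delta)}$. Tx $\bar k$ and the Rx use, respectively, the lists
$$
\begin{aligned}
\mathcal L_{k,b}&=\{\mathbf v_k\text{ light in block }b:\ (\mathbf v_k,\mathbf T_{\bar k,b})\text{ is typical}\},\\
\mathcal L_{0,b}&=\{(\mathbf v_1,\mathbf v_2)\text{ both light in block }b:\ (\mathbf v_1,\mathbf v_2,\mathbf Y_b)\text{ is typical}\}.
\end{aligned}
$$
For $b\le0$, the lists contain only the fixed sequences. The Rx can form its list without knowing any codeword.

Below we write true values for what a terminal has decoded. In operation it uses its own decisions, and it acts arbitrarily when a step fails.

*2) Operations at the Txs:* Tx $k$ enters block $b$ knowing $M_{b-1}$ and $M_{k,b}$. These determine $\mathbf U_{0,b}=\mathbf u_{0,b}(M_{b-1})$ and $\mathbf U_{k,b}=\mathbf u_{k,b}(M_{k,b}|M_{b-1})$. It sends
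$$\mathbf X_{k,b}=\mathbf x_{k,b}(W_{k,p,b}|M_{k,b},M_{b-1}).$$
After the block, Tx $\bar k$ decodes $M_{k,b}$ as the unique $m'\in[2^{NR_{k,c}}]\times\mathcal L_{k,b-1}$ for which
$$
\big(\mathbf u_{k,b}(m'|M_{b-1}),\ \mathbf U_{0,b},\ \mathbf U_{\bar k,b},\ \mathbf X_{\bar k,b},\ \mathbf Z_{\bar k,b}\big)\ \text{ is typical}.\tag{3}
$$
Each Tx $k$ now knows $\mathbf T_{k,b}$ and picks its description
$$
\mathbf V_{k,b}=\arg\min_{\mathbf v}\ \frac{E_{k,b}(\mathbf v)}{P^N_{V_k|T_k}(\mathbf v|\mathbf T_{k,b})},\tag{4}
$$
where a zero denominator gives the ratio $+\infty$.

If $R_{k,c}=L_k=0$, Tx $\bar k$ skips the test (3). In this case $P_{V_k|T_k}=P_{V_k|T_1T_2}=P_{V_k|T_{\bar k}}$ on the support of $P$. So Tx $\bar k$ evaluates (4) itself from $\mathbf T_{\bar k,b}$, and it knows every label of Tx $k$ in advance.

Tx $k$ estimates the states of block $b\le B$ by applying $\psi_k$ letter by letter to $(\mathbf X_{k,b},\mathbf Z_{k,b},\mathbf U_{\bar k,b},\mathbf V_{\bar k,b})$. Its other estimates are arbitrary.

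After block $B+1$, both Txs know $(M_B,M_{B+1})$. They send this pair jointly in a closing block of length $B'N$, using a point-to-point code for the channel $P_{Y|X}$.

*3) Decoding at the Rx:* The Rx decodes the closing block and then treats $b=B,B-1,\dots,1$. At step $b$ it knows $M_b$ and $M_{b+1}$, and thus $\mathbf V_b=(\mathbf V_{1,b},\mathbf V_{2,b})$. Its candidates are the triples $(m,w_1,w_2)$ in which the two descriptions contained in $m$ form an element of $\mathcal L_{0,b-2}$. It decodes $(M_{b-1},W_{1,p,b},W_{2,p,b})$ as the unique candidate for which
$$
\Big(\mathbf u_{0,b}(m),\ \big(\mathbf u_{k,b}(M_{k,b}|m),\ \mathbf x_{k,b}(w_k|M_{k,b},m)\big)_{k=1,2},\ \mathbf Y_b,\ \mathbf V_b\Big)\ \text{ is typical}.\tag{5}
$$
If $R_1=R_2=0$, the Rx does nothing and $B'=0$.

Appendix A shows that this scheme performs as follows.

**Proposition 1.** *The tuple $(R_1,R_2,D_1,D_2)$ lies in $\mathcal{CD}$ if, for $k=1,2$,*
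$$
\begin{aligned}
R_{k,c}+L_k&\prec C_k, &&\text{(6a)}\\
R_{k,p}&\prec I(X_k;YV|UX_{\bar k}), &&\text{(6b)}\\
R_{1,p}+R_{2,p}&\prec I(X;YV|U), &&\text{(6c)}\\
R_1+R_2&\prec C_0-L_0, &&\text{(6d)}
\end{aligned}
$$
*and*
$$\mathbb E\,d_k\big(S_k,\psi_k(X_k,Z_k,U_{\bar k},V_{\bar k})\big)\le D_k.\tag{7}$$

### C. The Inner Bound

To state the bound compactly, let
$$
\begin{aligned}
I_0&=I(V_1;XY|U)+I(V_2;XYV_1|U), & I_k&=I(V_k;X_kZ_k|U),\\
A_0&=I(X;Y)+I_0-I_1-I_2, & A_k&=C_k+I(V_k;X_{\bar k}Z_{\bar k}|U)-I_k .
\end{aligned}
$$
Note that $I_0=H(V_1|U)+H(V_2|U)-H(V|UXY)$ is symmetric in the two users. Define $F_{ij}$ by the following table.

| $F_{ij}$ | $j=0$ | $j=1$ | $j=2$ |
|---|---|---|---|
| $i=0$ | $0$ | $I(X_2;YV\mid UX_1)$ | $I(X_2;Y\mid U_0X_1)+I_0-I_2$ |
| $i=1$ | $I(X_1;YV\mid UX_2)$ | $I(X;YV\mid U)$ | $I(X;Y\mid U_0U_1)+I_0-I_2$ |
| $i=2$ | $I(X_1;Y\mid U_0X_2)+I_0-I_1$ | $I(X;Y\mid U_0U_2)+I_0-I_1$ | $I(X;Y\mid U_0)+I_0-I_1-I_2$ |

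**Theorem 1 (Ahmadipour and Wigger [4, Theorem 3]).** *A nonnegative tuple $(R_1,R_2,D_1,D_2)$ lies in $\mathcal{CD}$ if some pmf of the form (1) satisfies*
$$
\begin{aligned}
R_1&\le A_1+\min\{F_{10},F_{20},F_{12},F_{22}\},\\
R_2&\le A_2+\min\{F_{01},F_{02},F_{21},F_{22}\},\\
R_1+R_2&\le A_1+A_2+\min\{F_{11},F_{21},F_{12},F_{22}\},\\
R_1+R_2&\le A_0,\\
0&\le\min\{A_1,A_2,F_{20},F_{02},F_{22}\},
\end{aligned}\tag{8}
$$
*and (7) holds for the distortion-minimizing estimators $\psi_k$. The set of these tuples is unchanged by the restrictions*
$$
|\mathcal U_0|\le|\mathcal X_1||\mathcal X_2|+9,\qquad|\mathcal U_k|\le(|\mathcal X_k|+9)|\mathcal U_0|,\qquad|\mathcal V_k|\le|\mathcal X_k||\mathcal Z_k||\mathcal U_{\bar k}||\mathcal U_0|+9 .
$$

The first statement is proved in Appendix B and the second in Appendix C.

**Remark 2 (Comparison with Willems' Scheme).** For constant $V_1$ and $V_2$, Theorem 1 contains Willems' region, and (6) becomes his six conditions. The descriptions add no new type of wrong codeword to his analysis. They add only Lemma 1 below.

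**Remark 3 (A Larger Region).** Among the $F_{ij}$, achievability uses only $F_{10}$, $F_{01}$ and $F_{11}$. It also allows $V_k$ to depend on all of $T_k$. The same proof thus gives the region of Liu et al. [6, Sec. III-A] without private descriptions. We do not reprove their extension to private descriptions.

## IV. Summary and Outlook

We obtained the collaborative sensing bound of [4] by running Willems' scheme with exactly sampled descriptions inside the common messages. Because the descriptions are i.i.d. with all other signals, they act as extra channel outputs, and their cost is the exponent of a list. It would be of interest to treat the private descriptions of [6], and the two-way schemes of [4], in the same way.

## Appendix A: Proof of Proposition 1

Consider the run in which a genie gives each terminal the correct value after every decoding step. Let $\mathcal E$ be the event that, in this run, at least one of the following occurs:

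- the sequences of some block $b\le B+1$ are atypical;
- a list misses the true description;
- a wrong candidate passes (3) or (5);
- the closing block is decoded incorrectly.

By induction over the decoding steps, outside $\mathcal E$ the actual scheme coincides with this run and all decisions are correct. It therefore suffices to analyze the genie-aided run.

The *past* of block $b$ consists of all messages, together with the codebooks, weights, states and outputs of the earlier blocks. It determines $M_{b-1}$, $M_b$ and the candidates of both tests in block $b$. It is independent of the codebooks and weights of block $b$.

### 1) Analysis of the descriptions

**Lemma 1.** *For each $b\in[B+1]$:*

1. *Given the past, the sequences of block $b$, including $\mathbf V_{1,b}$ and $\mathbf V_{2,b}$, are i.i.d. according to $P$.*
2. *With probability tending to 1, the three lists of block $b$ contain the true descriptions.*
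3. *$\mathbb E|\mathcal L_{j,b}|\le2^{N(L_j+5\delta)}$ for $j=0,1,2$.*

*Proof.* Given the past, the selected codewords, states and outputs of block $b$ are i.i.d. with the corresponding marginal of $P$. They are also independent of the weights of block $b$. Condition on them as well, and put $Q=P^N_{V_k|T_k}(\cdot|\mathbf T_{k,b})$.

The ratios in (4) are independent exponential variables with rates $Q(\mathbf v)$, which sum to 1. Hence, for $t\ge0$,
$$
\Pr\Big[\mathbf V_{k,b}=\mathbf v,\ \frac{E_{k,b}(\mathbf v)}{Q(\mathbf v)}>t\Big]
=\int_t^\infty Q(\mathbf v)e^{-sQ(\mathbf v)}\prod_{\mathbf v'\ne\mathbf v}e^{-sQ(\mathbf v')}\,ds=Q(\mathbf v)e^{-t}.
$$
Taking $t=0$ gives Part 1, because the two Txs have independent weights.

Summing over $\mathbf v$ shows that the smallest ratio exceeds $2^{N\delta}$ with probability $\exp(-2^{N\delta})$. If it does not, and the block is typical, then (T1) gives
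$$E_{k,b}(\mathbf V_{k,b})\le2^{N\delta}Q(\mathbf V_{k,b})\le2^{-N(h_k-2\delta)}.$$
So $\mathbf V_{k,b}$ is light. This proves Part 2.

A fixed sequence in $\mathcal V_k^N$ is light with probability at most $2^{-N(h_k-2\delta)}$, independently of $(\mathbf T_{1,b},\mathbf T_{2,b},\mathbf Y_b)$ and of the other Tx's weights. By (T2),
$$
\mathbb E|\mathcal L_{k,b}|\le2^{N(H(V_k|T_{\bar k})-h_k+3\delta)},\qquad
\mathbb E|\mathcal L_{0,b}|\le2^{N(H(V|Y)-h_1-h_2+5\delta)}.\qquad\blacksquare
$$

Parts 2 and 3 also hold for the singleton lists with $b\le0$, since $L_j\ge0$.

### 2) Analysis of the wrong candidates

Condition on the past and on the true sequences of block $b$. In the table below, $G$ stands for the codewords of a wrong candidate that have wrong indices. The remaining sequences in the test are $J$ and $O$. The expected number of such candidates is at most $2^{N\rho}$, by Lemma 1.

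| Test | Wrong indices | $\rho$ | $G$ | $J$ | $O$ |
|---|---|---|---|---|---|
| (3) | $m'$ | $R_{k,c}+L_k+5\delta$ | $U_k$ | $U_0U_{\bar k}$ | $X_{\bar k}Z_{\bar k}$ |
| (5) | $w_k$ only | $R_{k,p}$ | $X_k$ | $UX_{\bar k}$ | $YV$ |
| (5) | $w_1$ and $w_2$ only | $R_{1,p}+R_{2,p}$ | $X$ | $U$ | $YV$ |
| (5) | $m$, with any $w_1,w_2$ | $R_1+R_2+L_0+5\delta$ | $UX$ | none | $YV$ |

The codewords $G$ played no part in producing the block, including its descriptions. Their conditional law is therefore $P^N_{G|J}$. Here we use $P_{U_k|U_0}=P_{U_k|U_0U_{\bar k}}$ and $P_{X_k|U_0U_k}=P_{X_k|UX_{\bar k}}$.

By (T3) and the union bound, each row contributes at most $2^{N(\rho-I(G;O|J)+\delta)}$ to $\Pr(\mathcal E)$. The four rows correspond to (6a)–(6d). If the left side of a condition is zero, then either the test is skipped or the row has no candidates. Otherwise the inequality is strict, and for small $\epsilon$ the contribution vanishes as $N\to\infty$.

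### 3) Closing block and distortions

If $R_1+R_2>0$, then $I(X;Y)>0$ by (6d) and (2). The pair $(M_B,M_{B+1})$ takes at most $2^{\kappa N}$ values, where $\kappa=2(R_1+R_2+\log|\mathcal V_1||\mathcal V_2|)$. Choose an integer $B'>\kappa/I(X;Y)$, which does not depend on $B$. By Shannon's theorem, there is a closing code with vanishing maximal error probability.

Thus $\Pr(\mathcal E)\to0$ for every fixed $B$. For each $N$, fix codebooks and weights for which the conditional probability of $\mathcal E$ is at most $\Pr(\mathcal E)$. The resulting deterministic code has error probability at most $\Pr(\mathcal E)$, and its rates tend to $R_kB/(B+1+B')$. Outside $\mathcal E$ all blocks are typical, so by (7) its expected distortions are at most
$$
(1+\epsilon)D_k+d_{\max}\Big(\Pr(\mathcal E)+\frac{1+B'}{B+1+B'}\Big).
$$
Remark 1 brings the estimators into the required form. Other blocklengths are reached by padding with a bounded number of symbols. Letting $N\to\infty$, then $B\to\infty$ and $\epsilon\to0$, proves the proposition. $\blacksquare$

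## Appendix B: Choice of the Rates

Since $I_k=H(V_k|U)-h_k$, the definitions and (2) give
$$A_k=C_k-L_k,\qquad A_0=C_0-L_0 .$$
Assume (7) and (8). As $A_k\ge0$, we may choose
$$
R_{k,c}=\min\{R_k,A_k\},\qquad R_{k,p}=\max\{0,R_k-A_k\}.\tag{9}
$$
Then $R_{k,c}+L_k\le C_k$, $R_{1,p}\le F_{10}$ and $R_{2,p}\le F_{01}$. Moreover,
$$
R_{1,p}+R_{2,p}=\max\{0,\ R_1-A_1,\ R_2-A_2,\ R_1+R_2-A_1-A_2\}.\tag{10}
$$
This is at most $F_{11}$, by (8) and because $F_{11}\ge F_{10},F_{01}\ge0$. So all of (6) holds with $\le$ in place of $\prec$.

To pass to $\prec$, multiply the four rates by $1-\gamma$, where $0<\gamma<1$. This gives (6b)–(6d). Next, replace each $V_k$ by an erasure symbol with probability $\eta>0$, independently of everything else, and let $\psi_{\bar k}$ be arbitrary on erasures. The new pmf is again of the form (1). The erasures leave $C_k$ unchanged and multiply $L_k$ by $1-\eta$, which gives (6a). For small $\eta$, conditions (6b)–(6d) persist by continuity. The distortions grow by at most $\eta d_{\max}$.

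Apply Proposition 1 and let $\eta\to0$ and then $\gamma\to0$. Since $\mathcal{CD}$ is closed, it contains $(R_1,R_2,D_1,D_2)$. $\blacksquare$

## Appendix C: Alphabet Sizes

We use the usual reweighting argument for auxiliary variables. A direct count gives thirteen constraints. The uncrossing method for submodular functions [13] reduces them to nine. Jana [14] used the chain structure of tight constraints for a similar purpose.

*1) The table $F$ is submodular.* For every pmf of the form (1), the chain rule gives
$$
\underbrace{I(X_2;YV|UX_1)}_{F_{01}-F_{00}}\ \ge\ \underbrace{I(X_2;YV|U)}_{F_{11}-F_{10}}\ \ge\ \underbrace{I(X_2;Y|U_0U_2)}_{F_{21}-F_{20}}\ \ge\ 0.\tag{11}
$$
The first two inequalities hold because $X_2$ is independent of $(U_1,X_1)$ given $(U_0,U_2)$. The same chain holds with the users exchanged. Also,
$$
F_{21}+F_{12}-F_{11}-F_{22}=\big[I(U_1;Y|U_0U_2)-I(U_1;Y|U_0)\big]+\big[I_0-I(X;V|UY)\big]\ge0 .
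$$
The first bracket is nonnegative because $U_1$ and $U_2$ are independent given $U_0$. The second is nonnegative because $H(V_1|U)+H(V_2|U)\ge H(V|UY)$.

These inequalities cover the four unit squares of the grid $\{0,1,2\}^2$. Summing them over rectangles gives
$$F_\sigma+F_\tau\ge F_{\sigma\vee\tau}+F_{\sigma\wedge\tau}\tag{12}$$
for all grid points $\sigma,\tau$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

*2) The constraints to preserve.* Let $P$ satisfy (7) and (8). Freeze its estimators and the rates (9). Reoptimizing the estimators at the end can only lower the distortions. Consider the five constraints
$$
A_k\ge R_{k,c}\ \ (k=1,2),\qquad A_0\ge R_1+R_2,\qquad\text{(7) for }k=1,2,\tag{13}
$$
and, for all grid points,
$$
s(i,j):=F_{ij}-R_{1,p}\mathbb 1\{i>0\}-R_{2,p}\mathbb 1\{j>0\}\ge0 .\tag{14}
$$
Any pmf satisfying (13) and (14) satisfies (7) and (8), since the frozen rates are nonnegative. The pmf $P$ satisfies (13) and (14). This follows from (7)–(10) and the inequalities $F_{i1}\ge F_{i0}$ and $F_{1j}\ge F_{0j}$ given by (11). Note that $s(0,0)=0$ and that $s$ also obeys (12).

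*3) Reweighting.* Let $(K,G)$ be one of the pairs
$$
(U_0,\ X),\qquad\big((U_0,U_k),\ (U_0,X_k)\big),\qquad\big(V_k,\ (U_0,U_{\bar k},X_k,Z_k)\big).
$$
Keep the conditional law of all variables given $K$. Replace $P_K$ by a vector $\lambda\ge0$ on its support that solves the $|\mathcal G|$ equations
$$\sum_a\lambda(a)P_{G|K}(g|a)=P_G(g),\qquad g\in\mathcal G.\tag{15}$$
The result is again a pmf of the form (1). In the three cases, respectively, (15) preserves the law of $(X,Y)$, of $(U_0,U_{\bar k},X,Y,Z_1,Z_2)$, and of all variables other than $V_k$.

Every mutual information in (13) and (14) is a difference of two entropies, each of which is either conditioned on $K$ or depends only on the preserved law. The distortions are linear in $\lambda$. So all the constraints are affine in $\lambda$, and the feasible $\lambda$ form a nonempty compact polytope.

*4) A vertex has small support.* Let $\lambda^*$ be a vertex with $r$ nonzero entries. Let $\Lambda$ be the affine space of real solutions of (15) that vanish outside these entries. Then $\dim\Lambda\ge r-|\mathcal G|$, and all points of $\Lambda$ near $\lambda^*$ are pmfs.

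Call a grid point $\sigma$ *tight* if $s(\sigma)=0$ at $\lambda^*$. For tight $\sigma$ and $\tau$, consider the affine function
$$s(\sigma)+s(\tau)-s(\sigma\vee\tau)-s(\sigma\wedge\tau)$$
on $\Lambda$. It is nonnegative near $\lambda^*$ by (12), and nonpositive at $\lambda^*$ by (14). Hence it vanishes on $\Lambda$, and $\sigma\vee\tau$ and $\sigma\wedge\tau$ are tight.

Let $\alpha_i$ be the least tight point with first coordinate $i$, and $\beta_j$ the least one with second coordinate $j$, where these exist. In particular, $\alpha_0=\beta_0=(0,0)$. Any tight $\sigma=(i,j)$ equals $\alpha_i\vee\beta_j$. So either $\sigma=\alpha_i$, or $\alpha_i\wedge\beta_j$ is a strictly smaller tight point and
$$s(\sigma)=s(\alpha_i)+s(\beta_j)-s(\alpha_i\wedge\beta_j)\quad\text{on }\Lambda .$$
By induction, every tight $s(\sigma)$ is, on $\Lambda$, a linear combination of at most four functions: $s(\alpha_1)$, $s(\alpha_2)$, $s(\beta_1)$ and $s(\beta_2)$.

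If $r>|\mathcal G|+9$, some line in $\Lambda$ through $\lambda^*$ keeps these four functions and the five quantities in (13) constant. Near $\lambda^*$ this line is feasible, which is impossible at a vertex. Therefore $r\le|\mathcal G|+9$.

Apply this step to $K=U_0$, $(U_0,U_1)$, $(U_0,U_2)$, $V_1$ and $V_2$, in that order, deleting unused letters each time. No step changes the marginal of an auxiliary variable that was reduced earlier. We obtain
$$
|\mathcal U_0|\le|\mathcal X_1||\mathcal X_2|+9,\qquad|\mathcal U_k|\le|\mathcal U_0||\mathcal X_k|+9,\qquad|\mathcal V_k|\le|\mathcal U_0||\mathcal U_{\bar k}||\mathcal X_k||\mathcal Z_k|+9,
$$
which implies the bounds of Theorem 1. $\blacksquare$

## References

[1] M. Kobayashi, G. Caire, and G. Kramer, "Joint state sensing and communication: Optimal tradeoff for a memoryless case," in *Proc. IEEE ISIT*, 2018.

[2] M. Kobayashi, H. Hamad, G. Kramer, and G. Caire, "Joint state sensing and communication over memoryless multiple access channels," in *Proc. IEEE ISIT*, 2019.

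[3] F. M. J. Willems, "Informationtheoretical results for the discrete memoryless multiple access channel," Ph.D. dissertation, KU Leuven, 1982.

[4] M. Ahmadipour and M. Wigger, "An information-theoretic approach to collaborative integrated sensing and communication for two-transmitter systems," arXiv:2304.01972, 2023.

[5] M. Ahmadipour, M. Wigger, and M. Kobayashi, "Coding for sensing: An improved scheme for integrated sensing and communication over MACs," arXiv:2202.00989, 2022.

[6] Y. Liu, M. Li, A. Liu, L. Ong, and A. Yener, "Fundamental limits of multiple-access integrated sensing and communication systems," arXiv:2205.05328, revised 2025.

[7] X. Li, V. C. Andrei, U. J. Mönich, and H. Boche, "An achievable rate-distortion region for joint state and message communication over multiple access channels," arXiv:2409.17950, 2024.

[8] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, vol. 64, no. 11, 2018.

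[9] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," arXiv:1812.03616, 2018.

[10] Y. Liu and C. T. Li, "One-shot coding over general noisy networks," arXiv:2402.06021, 2024.

[11] E. Tuncel, "Slepian–Wolf coding over broadcast channels," *IEEE Trans. Inf. Theory*, vol. 52, no. 4, 2006.

[12] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[13] J. Edmonds, "Submodular functions, matroids, and certain polyhedra," in *Combinatorial Structures and Their Applications*. Gordon and Breach, 1970.

[14] S. Jana, "Alphabet sizes of auxiliary variables in canonical inner bounds," arXiv:0810.1973, 2008.
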